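\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem{ex}{Example}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A symmetry of measures of maximal relative entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petersen, Quas, and Shin proved that, for a 1-block factor map on a
1-step subshift of finite type, distinct ergodic lifts of maximal
entropy of an ergodic measure are relatively orthogonal, and hence
finite in number. We give a short proof, by showing that the relatively
independent joining of two maximal lifts is unchanged when its
coordinates trade blocks between places where they agree.
\end{abstract}
\maketitle

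\section{Introduction}

On an irreducible subshift of finite type (SFT), entropy is maximized by
exactly one invariant measure, the Markov measure found by Shannon and
Parry \cite{Shannon, Parry}. Uniqueness can fail if one maximizes only
among the measures that have a prescribed ergodic image under a factor
map. Petersen, Quas, and Shin \cite{PQS} showed that the ergodic
maximizers are still finite in number, because any two of them are
relatively orthogonal (Theorem \ref{relorth}, below). We give a short
proof of this theorem and of the three corollaries drawn in \cite{PQS}.

As in \cite{PQS}, $X$ will be a two-sided 1-step SFT on a finite
alphabet, $Y$ a subshift, and $\pi:X\to Y$ a 1-block factor map. We do
not need $X$ to be irreducible. All measures are Borel probability
measures. If $\nu$ is a shift-invariant measure on $Y$, then
$\pi^{-1}\{\nu\}$ denotes the set of shift-invariant measures on $X$
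with image $\nu$, and its members of largest entropy are called
{\em relatively maximal} over $\nu$.

The proof in \cite{PQS} takes two points over the same point of $Y$ and
splices them into a third, tossing a coin wherever they agree to decide
which one to follow. It computes the conditional distribution of the
next spliced symbol given the pasts, applies Jensen's inequality, and
then analyzes the case of equality in a separate long lemma.
Allahbakhshi and Quas \cite{AQ} built on the theorem to improve the
bound on the number of maximizers to the class degree, and Castro and
Froyland \cite{CF} use the original construction in their extension to
countable alphabets. Closest to our argument is that of Yoo \cite{Yoo}
(see also \cite{AAY}), which treats the harder problem of relative
equilibrium states. It keeps both the spliced point and the
complementary one, and compares the entropy of the new pair with that of
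the old pair and the coins. A gain in entropy is then obtained by
tossing the coins rarely and estimating how accurately they can be
recovered from long blocks of the new pair.

We take the coins from \cite{PQS}, and the pair and its entropy balance
from \cite{Yoo}. Our contribution is the way of concluding. For
relatively maximal measures the balance forces the coins to be
{\em independent} of the new pair. The old pair is recovered by applying
the same coins to the new one, so its distribution does not change if
every coin is turned over, and the theorem follows at once. No
transition probabilities have to be computed, and there are no
parameters to choose or errors to estimate.

Exchanging two independent samples on the regions where they disagree is
also a known device in statistical mechanics. Van den Berg \cite{vdB}
used it to prove uniqueness of Gibbs measures, and Sheffield's cluster
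swapping \cite[Chapter 8]{Sheffield} exploits the fact that such
exchanges preserve specific free energy. Van den Berg's argument could
be applied here by way of the Gibbs property of relatively maximal
measures (\cite[Theorem 3.3]{AQ}, \cite{BGMT}), but that property
requires a longer entropy argument of its own. We use none of these
results, only disintegration of measures, the ergodic theorem, and the
basic properties of entropy \cite[Chapter 4]{Walters}.

\section{Counting ergodic relatively maximal measures}

Let $\mu_1,\mu_2\in\pi^{-1}\{\nu\}$, and let
$\mu_i=\int\mu_{i,y}\,d\nu(y)$ be their disintegrations over $\nu$.
Their {\em relatively independent joining} is the shift-invariant
measure
\begin{equation}
\mu_1\otimes_\nu\mu_2=\int_Y\mu_{1,y}\times\mu_{2,y}\,d\nu(y)
\end{equation}
on $W=\{(u,v)\in X\times X:\pi u=\pi v\}$. Thus a random pair $(u,v)$
with this law has marginals $\mu_1$ and $\mu_2$, and $u$ and $v$ are
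conditionally independent given their common image $y$.

\begin{defn*}
The measures $\mu_1$ and $\mu_2$ are {\em relatively orthogonal} if
$u_0\neq v_0$ for $(\mu_1\otimes_\nu\mu_2)$-almost every $(u,v)$.
\end{defn*}

\begin{thm}[Petersen--Quas--Shin]\label{relorth}
Let $\nu$ be an ergodic measure on $Y$. If $\mu_1\neq\mu_2$ are ergodic
and relatively maximal over $\nu$, then they are relatively orthogonal.
\end{thm}

The first two corollaries are deduced as in \cite{PQS}.

\begin{cor}\label{bound}
Let $\nu$ be ergodic, and let $b$ be a symbol with $\nu[b]>0$. If $N$
symbols of $X$ map to $b$, then at most $N$ ergodic measures are
relatively maximal over $\nu$.
\end{cor}

\begin{proof}
Given $N+1$ such measures $\mu_i$, choose $y$ with law $\nu$ and then,
independently of one another, points $u^i$ with laws $\mu_{i,y}$. By
Theorem \ref{relorth} the $N+1$ symbols $u^i_0$ are almost surely
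distinct. This is impossible on the event $y_0=b$.
\end{proof}

\begin{cor}
If $N=1$ in Corollary \ref{bound}, then there is exactly one relatively
maximal measure over $\nu$.
\end{cor}

\begin{proof}
One exists because entropy is upper semicontinuous on the nonempty
compact set $\pi^{-1}\{\nu\}$. Almost all ergodic components of such a
measure project to $\nu$, and its entropy is the average of theirs, so
they are relatively maximal too. Now apply Corollary \ref{bound}.
\end{proof}

To prepare for the proof of Theorem \ref{relorth}, we recall a standard
form of Pinsker's formula and then establish the symmetry of the title.
For a stationary finite-valued process $a=(a_k)_{k\in\Z}$, write
$a_i^j=(a_i,\dots,a_j)$ and $h(a)=\lim_n H(a_1^n)/n$. For jointly
stationary processes put $h(a|b)=h(a,b)-h(b)$.

\begin{lem}\label{pinsker}
If $a$ and $b$ are jointly stationary finite-valued processes, then
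\begin{equation}
h(a|b)=\lim_{n\to\infty}\frac1n H(a_1^n|b)
      =\inf_{n\geq1}\frac1n H(a_1^n|b),
\end{equation}
the conditioning being on the entire sequence $b$.
\end{lem}

\begin{proof}
Cutting $[1,kn]$ into $k$ intervals of length $n$ gives, for $m\geq0$,
\[
H(a_1^{kn},b_1^{kn})\leq H(b_{1-m}^{kn+m})+kH(a_1^n|b_{1-m}^{n+m}).
\]
Divide by $kn$, let $k\to\infty$, and then let $m\to\infty$. This gives
the first inequality in
$h(a|b)\leq\frac1nH(a_1^n|b)\leq\frac1nH(a_1^n|b_1^n)$,
and the last term tends to $h(a|b)$.
\end{proof}

Let $R=\{1,-1\}^{\Z}$, a group under coordinatewise multiplication. A
{\em coincidence} of $(u,v)\in W$ is a time $n$ at which $u_n=v_n$. For
$r\in R$ define $S_r(u,v)=(u',v')$ by
\begin{equation}
(u'_k,v'_k)=
\begin{cases}
(v_k,u_k)&\text{if there is a last coincidence $n\leq k$, and $r_n=-1$,}\\
(u_k,v_k)&\text{otherwise.}
\end{cases}
\end{equation}
The same case applies at $k$ and at $k+1$, unless $k+1$ is a
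coincidence, where the two cases agree. So the 2-blocks $u'_ku'_{k+1}$
and $v'_kv'_{k+1}$ are $u_ku_{k+1}$ and $v_kv_{k+1}$ in some order.
Since $X$ is 1-step and $\pi$ is 1-block, $(u',v')$ lies in $W$, over
the same point of $Y$ as $(u,v)$. It also has the same coincidences, so
\begin{equation}\label{action}
S_sS_r=S_{sr}\quad\text{and}\quad S_rS_r=\mathrm{id}
\qquad\text{for all } r,s\in R.
\end{equation}

\begin{lem}\label{symmetry}
If $\mu_1$ and $\mu_2$ are relatively maximal over $\nu$, then
$\mu_1\otimes_\nu\mu_2$ is invariant under $S_s$ for every $s\in R$.
\end{lem}

\begin{proof}
Let $w=(u,v)$ have law $\mu_1\otimes_\nu\mu_2$, and put $y=\pi u$. Let
$r\in R$ be a sequence of independent fair coin tosses, independent of
$w$, and put $w'=(u',v')=S_rw$. The map $(w,r)\mapsto(S_rw,r)$ is a
Borel involution of $W\times R$ that commutes with the shift. Hence all
these processes are jointly stationary and, entropy being an isomorphism
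invariant,
\begin{equation}\label{balance}
h(w',r)=h(w,r)=h(w)+\log2 .
\end{equation}

The laws of $u'$ and $v'$ belong to $\pi^{-1}\{\nu\}$, so
\begin{equation}\label{nogain}
h(w'|y)\leq h(u'|y)+h(v'|y)\leq h(u|y)+h(v|y)=h(w|y).
\end{equation}
The middle step is the maximality of $\mu_1$ and $\mu_2$. The outer
steps follow from the limit in Lemma \ref{pinsker}, the first by
subadditivity of conditional entropy and the last because $u$ and $v$
are independent given $y$. As $y$ is a factor of both $w$ and $w'$, we
get $h(w')\leq h(w)$, and then (\ref{balance}) gives
$h(r|w')\geq\log2$.

By the infimum in Lemma \ref{pinsker}, $H(r_1^n|w')\geq n\log2$ for
every $n$. Thus, given $w'$, the block $r_1^n$ is uniformly distributed
on its $2^n$ values. By stationarity the same holds for every block of
$r$, so $r$ is independent of $w'$.

It follows that for fixed $s\in R$ the pairs $(w',sr)$ and $(w',r)$
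have the same law. By (\ref{action}), so do $S_{sr}w'=S_sw$ and
$S_rw'=w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{relorth}]
Choose a block $B$ with $\mu_1[B]\neq\mu_2[B]$. Let $(u,v)$ have law
$\mu_1\otimes_\nu\mu_2$, and let $(\tilde u,\tilde v)=S_s(u,v)$, where
$s_n=-1$ for all $n$. By Lemma \ref{symmetry}, $\tilde u$ has law
$\mu_1$. By the ergodic theorem, $B$ almost surely has frequency
$\mu_1[B]$ in $\tilde u_0\tilde u_1\dots$ and frequency $\mu_2[B]$ in
$v_0v_1\dots$. But these two sequences are equal whenever $u_0=v_0$.
Therefore $u_0\neq v_0$ almost surely.
\end{proof}

\begin{rem*}
Maximality entered only through the inequality
$h(u')+h(v')\leq h(u)+h(v)$. If $V(x)$ depends only on $x_0x_1$, then
$V(u')+V(v')=V(u)+V(v)$. So this inequality, and with it the whole
proof, holds also for measures that maximize $h(\mu)+\int V\,d\mu$ over
$\pi^{-1}\{\nu\}$. For more general potentials see \cite{Yoo, AAY}.
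\end{rem*}

Another choice of $s$ gives the remaining corollary of \cite{PQS}.

\begin{defn*}
A measure $\mu\in\pi^{-1}\{\nu\}$ is {\em relatively Markov} if under
$\mu$ the past $(x_k)_{k<0}$ and the future $(x_k)_{k>0}$ are
conditionally independent given $x_0$ and $\pi x$.
\end{defn*}

\begin{cor}
Every relatively maximal measure is relatively Markov.
\end{cor}

\begin{proof}
Apply Lemma \ref{symmetry} with $\mu_1=\mu_2=\mu$, taking $s_n=1$ for
$n<0$ and $s_n=-1$ for $n\geq0$. Since $S_s$ does not change the image
in $Y$, it preserves $\mu_y\times\mu_y$ for $\nu$-almost every $y$. On
pairs with $u_0=v_0$ it fixes the pasts and exchanges the futures. So
for each time-0 cylinder $[a]$, and all cylinders $P$ and $F$ depending
on negative and on positive coordinates respectively,
\[
\mu_y(P\cap[a]\cap F)\,\mu_y[a]=\mu_y(P\cap[a])\,\mu_y([a]\cap F).
\qedhere
\]
\end{proof}

\section{Examples}

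\begin{ex}
{\em Coins that can be read}.
Equation (\ref{balance}) does not require maximality, and it says that
$h(w')-h(w)=\log2-h(r|w')$: the pair gains as much entropy as it reveals
about the coins. Let $X=\{0,1\}^{\Z}$ and let $Y$ be a point. Take for
$\mu_1$ the point mass at the zero sequence, which is not maximal, and
for $\mu_2$ the Bernoulli $1/2,1/2$ measure. Then $S_r$ assigns each run
of 1's in $v$ to either $u'$ or $v'$, according to the coin just before
the run. So $w'$ reveals $r_n$ exactly when $v_nv_{n+1}=01$, and
$h(w')=h(w)+\frac14\log2$.
\end{ex}

\begin{ex}
{\em No coincidences}.
Let $Y=(\Z/d\Z)^{\Z}$, let $X$ be the 2-block presentation of the same
full shift, and let $\pi$ send the symbol $ij$ to $j-i$. (For $d=2$ this
is the example of Walters discussed in \cite{PQS}.) Take a Bernoulli
measure with $d$ different weights. Its translates by the constant
sequences give $d$ distinct ergodic measures on $X$ with a common image
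$\nu$. Each block of $Y$ has exactly $d$ preimages, so every member of
$\pi^{-1}\{\nu\}$ has entropy $h(\nu)$ and is relatively maximal. Thus
the bound in Corollary \ref{bound} is attained. Here two different
points with the same image agree nowhere, and every $S_r$ is the
identity.
\end{ex}

\end{document}
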